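\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm,fullpage}
\usepackage{hyperref,cite}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\disc{\mathrm{disc}}
\def\tr{\mathrm{tr}}
\def\spn{\mathrm{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\restate}[2]{\medskip\noindent{\bf #1 (restated).} {\sl #2}\medskip}

\title{Reduced graphs with $k$ negative eigenvalues\\ have $O(2^k)$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a graph with no twins and $k$ negative adjacency eigenvalues has $O(2^k)$ vertices, which is the correct order of magnitude. This proves a conjecture of Mohammadian up to a constant factor. We also obtain an exact recurrence for the maximum order when $k$ is large, which reduces the full conjecture to a single value of $k$. Along the way we show that every graph with $k$ negative eigenvalues has chromatic number at most $2^{O(\sqrt{k}\log^2 k)}$.
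\end{abstract}

\section{Introduction}

Two vertices of a graph are \emph{twins} if they have the same neighborhood, and a graph is \emph{reduced} if it has no twins and no isolated vertices. Adding a twin or an isolated vertex does not change the number of negative eigenvalues of the adjacency matrix. Torga\v{s}ev~\cite{Tor85} proved in 1985 that, up to these two operations, only finitely many graphs have a given number of negative eigenvalues. Let $m(k)$ be the largest order of a reduced graph with at most $k$ negative eigenvalues. Mohammadian~\cite{Moh22} conjectured that
$$
m(k)=2^{k+1}-2.
$$
The lower bound follows from a doubling construction of Kotlov and Lov\'asz~\cite{KL96}, which gives $m(k)\ge 2m(k-1)+2$. As for upper bounds, such a graph has no clique on $k+2$ vertices and no independent set on $2^k+1$ vertices, so Ramsey's theorem gives $m(k)\le 2^{O(k^2)}$. We are not aware of an earlier bound of the form $2^{O(k)}$. Our main result says that the doubling construction is eventually optimal.

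\begin{thm}\label{thm:order}
There is an absolute constant $k_0$ such that $m(k)=2m(k-1)+2$ for all $k>k_0$. In particular, $m(k)=\Theta(2^k)$.
\end{thm}

Thus the nondecreasing sequence $(m(k)+2)/2^k$ takes a constant value $c\ge2$ from $k_0$ onwards. Mohammadian's conjecture is the assertion that $c=2$, and it holds for every $k$ if and only if it holds for $k=k_0$. We do not determine $c$, so the exact form of the conjecture remains open.

The proof also shows that the chromatic number of these graphs is far smaller than their possible order.

\begin{thm}\label{thm:chi}
A graph with at most $k$ negative eigenvalues, where $k\ge2$, has chromatic number at most $2^{O(\sqrt{k}\log^2 k)}$.
\end{thm}

\subsection{Proof overview}

The difficulty is that the hypothesis gives no direct control of the positive eigenvalues, so the rank may be much larger than $k$. However, the rows indexed by an independent set always have rank at most $k$. The first step is therefore to find large independent sets.

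\begin{lemma}\label{lemma:indep}
A graph with $n$ vertices and at most $k$ negative eigenvalues, where $k\ge2$, has an independent set of size at least $2^{-O(\sqrt{k}\log^2 k)}\cdot n$.
\end{lemma}

An adjacency matrix has trace zero, so its negative eigenvalues account for half of its trace norm. This implies that its discrepancy is $\Omega(1/\sqrt{k})$, whatever the rank. An amplification lemma of Lovett~\cite{Lov16} then gives two large vertex sets between which the graph is almost empty or almost complete. Applying this recursively, we find either a large independent set or $k+1$ edges that define pairwise orthogonal negative directions. The latter is impossible.

Lemma~\ref{lemma:indep} already implies $m(k)\le 2^{k+o(k)}$. To remove the error term, we show that a graph of nearly extremal order has two vertices that are almost twins. We write $N(v)$ for the neighborhood of $v$, and call a graph \emph{twin-free} if it has no twins.

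\begin{lemma}\label{lemma:close}
Let $k$ be sufficiently large, and let $G$ be a twin-free graph with $n\ge2^k$ vertices and at most $k$ negative eigenvalues. Then $G$ has distinct nonadjacent vertices $u,v$ with $|N(u)\triangle N(v)|\le n/10$.
\end{lemma}

Here we cover most of the graph by large independent sets. Each of them spans an isotropic subspace of nearly the largest possible dimension, and after some pruning these subspaces almost coincide. It follows that adjacency between two of the sets depends on only one of the two endpoints. This defines a tournament on the sets, and averaging over it finds a set with too few distinct neighborhoods in the covered part.

The last step deletes the vertices that distinguish a closest nonadjacent pair, and compares the remaining graph with the extremal graphs for $k-1$ and $k-2$.

\subsection{Related works}

The corresponding question for the rank has a longer history. Kotlov and Lov\'asz~\cite{KL96} showed that a reduced graph of rank $r$ has $O(2^{r/2})$ vertices. Akbari, Cameron and Khosrovshahi~\cite{ACK04} conjectured the exact maximum, and Ghorbani, Mohammadian and Tayfeh-Rezaie~\cite{GMT15} reduced that conjecture to finitely many ranks. Our last step adapts the deletion argument of~\cite{KL96,GMT15}. Those papers find two close rows through bounds on spherical codes in dimension about $r$, and Lemma~\ref{lemma:close} takes the place of that step. Further questions about graphs with few negative eigenvalues are discussed in~\cite{AEKPT25}.

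For graphs of rank $r$, Lovett~\cite{Lov16} bounded the chromatic number by $2^{O(\sqrt r\log r)}$, and Sudakov and Tomon~\cite{ST25} improved this to $2^{O(\sqrt r)}$. Theorem~\ref{thm:chi} shows that, up to logarithmic factors in the exponent, only the negative eigenvalues need to be counted. The recursion in Lemma~\ref{lemma:indep} follows the greedy embedding method of Erd\H{o}s and Hajnal~\cite{EH89}.

\paragraph{Paper organization.} Section~\ref{sec:prelim} sets up the linear algebra and states the results that we quote. Lemma~\ref{lemma:indep} is proved in Section~\ref{sec:indep} and Lemma~\ref{lemma:close} in Section~\ref{sec:close}. Theorems~\ref{thm:order} and~\ref{thm:chi} follow in Sections~\ref{sec:order} and~\ref{sec:chi}. Section~\ref{sec:further} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are in base two. Let $G$ have vertex set $V$ and adjacency matrix $A$. We write $n^-(G)$ for the number of negative eigenvalues of $A$, counted with multiplicity. This is the largest dimension of a subspace on which $x^TAx$ is negative definite, so it cannot increase when we pass to an induced subgraph.

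Let $a_v\in\{0,1\}^V$ be the row of the vertex $v$, and let $E$ be the span of the rows. The formula $\ip{Ax}{Ay}=x^TAy$ defines a symmetric bilinear form on $E$. It satisfies
$$
\ip{z}{a_v}=z(v)\quad\text{for all }z\in E,\qquad\text{and in particular}\qquad \ip{a_u}{a_v}=A_{uv}.
$$
Orthogonality in $E$ always refers to this form. A subspace is \emph{isotropic} if the form vanishes identically on it.

\begin{claim}\label{claim:form}
\begin{enumerate}
\item[(i)] If $L$ is a subspace of $E$ with $\ip zz\le0$ for all $z\in L$, then $\dim L\le n^-(G)$.
\item[(ii)] For $S\subseteq V$, the span of $\{a_v:v\in S\}$ contains a negative definite subspace of dimension $n^-(G[S])$.
\end{enumerate}
\end{claim}

\begin{proof}
The eigenvectors of $A$ with positive eigenvalues span a positive definite subspace of codimension $n^-(G)$ in $E$. It meets $L$ only in $0$, which proves (i). For (ii), take a subspace of $\R^S\subseteq\R^V$ of dimension $n^-(G[S])$ on which $x^TAx$ is negative definite. The map $x\mapsto Ax$ is injective on it, and its image is as required.
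\end{proof}

For a nonempty set $S\subseteq V$, put
$$
U(S)=\spn\{a_u-a_v:\ u,v\in S\}.
$$
An affine space of dimension $d$ contains at most $2^d$ zero-one vectors, because its points are determined by some $d$ coordinates. Hence
\begin{equation}\label{eq:count}
|S|\le 2^{\dim U(S)}\qquad\text{if $G$ is twin-free.}
\end{equation}
If $S$ is independent then its rows span an isotropic subspace, so they have rank at most $n^-(G)$ by Claim~\ref{claim:form}(i).

Finally, we need two measures of a matrix. The \emph{discrepancy} $\disc(F)$ of a $\pm1$ matrix $F$ is the largest $\delta$ with the following property: for every probability distribution $\mu$ on the entries, some set of rows $X$ and set of columns $Y$ satisfy $|\sum_{x\in X,y\in Y}\mu(x,y)F_{xy}|\ge\delta$. The \emph{factorization norm} of a real matrix $M$ can be written as
$$
\gamma_2(M)=\max_{\|x\|_2=\|y\|_2=1}\|D_xMD_y\|_{\tr},
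$$
where $D_x$ is the diagonal matrix with diagonal $x$ and $\|\cdot\|_{\tr}$ is the sum of the singular values~\cite{LSS08}.

\begin{thm}[\cite{LS09}]\label{thm:LS}
Every $\pm1$ matrix $F$ satisfies $\disc(F)\ge 1/(8\gamma_2(F))$.
\end{thm}

\begin{thm}[\cite{Lov16}]\label{thm:lovett}
Let $F$ be a $\pm1$ matrix.
\begin{enumerate}
\item[(i)] If $\disc(F)\ge\delta$ and $0<\eps\le1/2$, then some submatrix contains at least a $2^{-O(\delta^{-1}\log(1/\eps))}$ fraction of the entries of $F$, and all but an $\eps$ fraction of its entries are equal.
\item[(ii)] If $F$ has rank at most $r$, where $r\ge2$, then some constant submatrix contains at least a $2^{-O(\sqrt r\log r)}$ fraction of the entries of $F$.
\end{enumerate}
\end{thm}

\section{An independent set lemma}\label{sec:indep}

We begin by bounding the factorization norm in terms of the negative eigenvalues alone.

\begin{claim}\label{claim:gamma}
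If $n^-(G)\le k$ then $\gamma_2(A)\le4\sqrt k$.
\end{claim}

\begin{proof}
Given unit vectors $x,y$, define a unit vector $w$ by $w_v=\sqrt{(x_v^2+y_v^2)/2}$, and let $B=D_wAD_w$. The matrix $B$ is symmetric and has at most $k$ negative eigenvalues. Its trace is zero, and the sum of the squares of its entries is at most $\sum_{u,v}w_u^2w_v^2=1$. By the Cauchy--Schwarz inequality,
$$
\|B\|_{\tr}=2\sum_{\lambda_i(B)<0}|\lambda_i(B)|\le2\sqrt k.
$$
Since $|x_v|,|y_v|\le\sqrt2\,w_v$, the matrix $D_xAD_y$ is obtained by multiplying $B$ on each side by a diagonal matrix of operator norm at most $\sqrt2$. Thus $\|D_xAD_y\|_{\tr}\le4\sqrt k$.
\end{proof}

Call a set of pairwise disjoint edges $u_1v_1,\dots,u_\ell v_\ell$ a \emph{homogeneous matching} if, for all $i\ne j$, the four pairs between $\{u_i,v_i\}$ and $\{u_j,v_j\}$ are all edges or all non-edges. In that case the vectors $z_i=a_{u_i}-a_{v_i}$ are pairwise orthogonal and satisfy $\ip{z_i}{z_i}=-2$. By Claim~\ref{claim:form}(i), a homogeneous matching has at most $n^-(G)$ edges.

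\begin{proof}[Proof of Lemma~\ref{lemma:indep}]
Let $\eps=1/(8k)$. For a nonempty set $S\subseteq V$, consider the $\pm1$ matrix $(1-2A_{uv})_{u,v\in S}$. The all-ones matrix has $\gamma_2=1$, so Claim~\ref{claim:gamma}, applied to $G[S]$, bounds the factorization norm of this matrix by $1+8\sqrt k$. By Theorems~\ref{thm:LS} and~\ref{thm:lovett}(i), there are sets $X,Y\subseteq S$ with
\begin{equation}\label{eq:pair}
|X|,|Y|\ge\beta|S|,\qquad \beta=2^{-O(\sqrt k\log k)},
\end{equation}
and a value $b\in\{0,1\}$, such that $A_{xy}=b$ for all but an $\eps$ fraction of the pairs $(x,y)\in X\times Y$. We call the other pairs \emph{exceptional}. The sets $X$ and $Y$ may intersect, and $\beta$ depends only on $k$.

We prove the following statement by induction on $j$, for all $j\ge0$ with $2^j\le2k$:
\begin{quote}
Every nonempty $S\subseteq V$ contains an independent set of size at least $(\beta/2)^j|S|$ or a homogeneous matching with $2^j$ edges.
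\end{quote}
For $j=0$, either $S$ is independent or it contains an edge. Let $j\ge1$, and suppose that $S$ has no independent set of the stated size. By induction, every subset of $S$ of size at least $\beta|S|/2$ then contains a homogeneous matching with $2^{j-1}$ edges.

Take $X,Y,b$ as in~\eqref{eq:pair}. At least half of the vertices $x\in X$ form exceptional pairs with at most $2\eps|Y|$ vertices of $Y$. Among these vertices we find a homogeneous matching $M_1$ with $2^{j-1}$ edges, and hence $2^j$ vertices. Let
$$
Y'=\{y\in Y:\ A_{xy}=b\text{ for every vertex $x$ of }M_1\}.
$$
Then $|Y'|\ge(1-2^{j+1}\eps)|Y|\ge|Y|/2$, so $Y'$ contains a homogeneous matching $M_2$ with $2^{j-1}$ edges. No vertex of $M_1$ lies in $Y'$, since such a vertex is adjacent to its partner in $M_1$ and is not adjacent to itself. Hence $M_1\cup M_2$ is a homogeneous matching with $2^j$ edges, which completes the induction.

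Now take $S=V$ and $j=\lfloor\log k\rfloor+1$. Since $2^j>k$, the matching cannot exist. We obtain an independent set of size at least $(\beta/2)^jn=2^{-O(\sqrt k\log^2k)}n$.
\end{proof}

For the rest of the paper, fix an integer $s=s(k)=O(\sqrt k\log^2k)$ with the following two properties.
\begin{enumerate}
\item[(P1)] In a graph with $n^-\le k$, every vertex set $S$ contains an independent set of size at least $2^{-s}|S|$.
\item[(P2)] Every zero-one matrix of rank at most $k$ has a constant submatrix on at least a $2^{-s}$ fraction of its rows and at least a $2^{-s}$ fraction of its columns.
\end{enumerate}
Such an $s$ exists by Lemma~\ref{lemma:indep} and Theorem~\ref{thm:lovett}(ii), since passing to the $\pm1$ matrix raises the rank by at most one.

\begin{cor}\label{cor:weak}
A twin-free graph with $n^-\le k$, where $k\ge2$, has at most $2^{k+s}$ vertices.
\end{cor}

\begin{proof}
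An independent set $S$ has $\dim U(S)\le k$, so $|S|\le2^k$ by~\eqref{eq:count}. Now apply (P1).
\end{proof}

\section{Finding two close vertices}\label{sec:close}

\restate{Lemma~\ref{lemma:close}}{Let $k$ be sufficiently large, and let $G$ be a twin-free graph with $n\ge2^k$ vertices and at most $k$ negative eigenvalues. Then $G$ has distinct nonadjacent vertices $u,v$ with $|N(u)\triangle N(v)|\le n/10$.}

Fix such a graph $G$. By (P1) it has an independent set $I$ with $|I|\ge2^{k-s}$. Let $U=U(I)$. This subspace is isotropic, so Claim~\ref{claim:form}(i) and~\eqref{eq:count} give
\begin{equation}\label{eq:dimU}
k-s\le\dim U\le k.
\end{equation}

\begin{claim}\label{claim:piece}
Every $S\subseteq V$ with $|S|\ge n/10$ contains an independent set $J$ such that $|J|\ge2^{k-4s}/10$ and $U(J)$ is orthogonal to $U$.
\end{claim}

\begin{proof}
Take an independent set $J'\subseteq S$ with $|J'|\ge2^{-s}|S|$. The $I\times J'$ submatrix of $A$ has rank at most $k$, because $I$ is independent. By (P2), it is constant on some $I'\times J''$ with $|I'|\ge2^{k-2s}$ and $|J''|\ge2^{-2s}|S|$.

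By~\eqref{eq:count} we have $\dim U(I')\ge k-2s$. So there is a set $I''\subseteq I$ of at most $2s$ vertices with $U(I'\cup I'')=U$. Partition $J''$ according to neighborhoods in $I''$, and let $J$ be the largest part. Then $|J|\ge2^{-4s}|S|$. For $y,y'\in J$, the vector $a_y-a_{y'}$ vanishes on $I'\cup I''$, and is therefore orthogonal to $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:close}]
Apply Claim~\ref{claim:piece} repeatedly to the set of vertices not yet covered. This gives disjoint independent sets $J_1,\dots,J_M$, each as in the claim, whose union $T$ misses fewer than $n/10$ vertices. It suffices to find two vertices in the same $J_i$ that have the same neighbors in $T$.

For each $i$, the space $U+U(J_i)$ is isotropic, so its dimension is at most $k$. By~\eqref{eq:dimU},
\begin{equation}\label{eq:codim}
U\cap U(J_i)\ \text{ has codimension at most $s$ in }\ U(J_i).
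\end{equation}

We first prune the sets to make their difference spaces orthogonal to each other. Consider all the linear functionals $z\mapsto z(y)-z(y')$, where $y$ and $y'$ belong to a common set $J_j$. They vanish on $U$, since every $U(J_j)$ is orthogonal to $U$. By~\eqref{eq:codim}, their restrictions to $U(J_i)$ are spanned by at most $s$ of them. Each of these takes only the values $0,1,-1$ on rows of $A$. Hence there is a set $K_i\subseteq J_i$ on whose rows all of these functionals are constant, with
\begin{equation}\label{eq:sizeK}
|K_i|\ge3^{-s}|J_i|\ge2^{k-6s}/10.
\end{equation}
In particular, for all $x,x'\in K_i$ and $y,y'\in K_j$,
$$
A_{xy}-A_{xy'}=A_{x'y}-A_{x'y'}.
$$
So the $K_i\times K_j$ submatrix has the form $A_{xy}=f(x)+g(y)$. If $f$ and $g$ were both nonconstant, each would have two values differing by $1$, and two entries of $A$ would differ by $2$. Hence $f$ or $g$ is constant. Write $i\to j$ if all the vertices of $K_i$ have the same neighbors in $K_j$. We have shown that $i\to j$ or $j\to i$ for all $i\ne j$.

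Next, for $y\in J_j$, the functional $z\mapsto z(y)$ on $U$ depends only on $j$. Call it $\ell_j$. Since $\dim U\le k$, we may renumber the sets so that $\ell_1,\dots,\ell_h$ span all of $\ell_1,\dots,\ell_M$, for some $1\le h\le k$. The restriction to $T$ of a vector $z\in U$ is then determined by $\ell_1(z),\dots,\ell_h(z)$.

By averaging, there is an index $i\le h$ such that $i\to j$ for at least $(h-1)/2$ indices $j\le h$. For each such $j$, every vector in $U(K_i)$ vanishes on $K_j$, so $\ell_j$ vanishes on $U\cap U(K_i)$. Consequently, the restrictions to $T$ of the vectors in $U\cap U(K_i)$ form a space of dimension at most $(h+1)/2$. By~\eqref{eq:codim}, $U\cap U(K_i)$ has codimension at most $s$ in $U(K_i)$. So the rows of $K_i$, restricted to $T$, lie in an affine space of dimension at most $s+(k+1)/2$, and take at most $2^{s+(k+1)/2}$ distinct values.

Since $s=o(k)$, this number is smaller than the bound in~\eqref{eq:sizeK} when $k$ is large. Thus two vertices of the independent set $K_i$ have the same neighbors in $T$.
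\end{proof}

\section{The order of reduced graphs}\label{sec:order}

\restate{Theorem~\ref{thm:order}}{There is an absolute constant $k_0$ such that $m(k)=2m(k-1)+2$ for all $k>k_0$. In particular, $m(k)=\Theta(2^k)$.}

It is convenient to allow one isolated vertex. Let $t(k)$ be the largest order of a twin-free graph with $n^-\le k$, which is finite by Corollary~\ref{cor:weak}. A graph attaining $t(k)$ has exactly one isolated vertex: two would be twins, and if there were none we could add one. It follows that $m(k)=t(k)-1$. We have to show that $t(k)=2t(k-1)+1$ for large $k$. One inequality is the doubling construction, which we verify in terms of negative eigenvalues.

\begin{claim}[\cite{KL96}]\label{claim:double}
For every $k\ge1$ we have $t(k)\ge2t(k-1)+1$. In particular, $t(k)\ge2^{k+1}-1$.
\end{claim}

\begin{proof}
Start from a graph attaining $t(k-1)$, and replace each vertex by two twins. This doubles every nonzero eigenvalue, so it preserves $n^-$. Now add a vertex adjacent to exactly one member of each pair. By interlacing, $n^-$ grows by at most one. The new vertex separates each pair, and it is the only vertex that does so. Hence the resulting graph is twin-free. The second statement follows from $t(0)=1$.
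\end{proof}

\subsection{The deletion argument}

Let $k$ be large enough for Lemma~\ref{lemma:close}, and let $G$ be a twin-free graph with $n^-(G)\le k$ and $n=t(k)$ vertices. Suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
n\ge2t(k-1)+2.
\end{equation}
By Claim~\ref{claim:double}, this gives $t(k-2)\le n/4$ and $n\ge2^k$. Choose distinct nonadjacent vertices $u,v$ for which $D=N(u)\triangle N(v)$ is as small as possible, and let $\tau=|D|$. Then $u,v\notin D$, and $1\le\tau\le n/10$ by Lemma~\ref{lemma:close}.

Consider the graph $G-D$. If $x,x'$ are twins in it, then they are nonadjacent and $N(x)\triangle N(x')\subseteq D$. By the minimality of $\tau$, they differ at \emph{every} vertex of $D$. Three zero-one values cannot be pairwise distinct, so the twin classes of $G-D$ have size one or two. Let there be $p$ pairs and $q$ singletons. Then
$$
n=2p+q+\tau,
$$
and $\{u,v\}$ is one of the pairs.

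\begin{claim}\label{claim:pairs}
We have $q\le\tau-2$. Moreover, each pair can be labeled $\{x,x'\}$ so that $a_x-a_{x'}=a_u-a_v$.
\end{claim}

\begin{proof}
Let $R$ be the span of the vectors $a_x-a_{x'}$ over all pairs, and let $\rho=\dim R\ge1$. Let $F$ be the span of the rows of the vertices outside $D$. Then $R\subseteq F$. Also $R$ is orthogonal to $F$, because its vectors are supported on $D$. By Claim~\ref{claim:form}(ii), $F$ contains a negative definite subspace $L$ of dimension $n^-(G-D)$. The sum $L+R$ is direct and negative semidefinite, so $n^-(G-D)\le k-\rho$ by Claim~\ref{claim:form}(i). Keeping one vertex from each twin class of $G-D$ leaves a twin-free graph. Therefore
$$
p+q\le t(k-\rho).
$$

If $\rho\ge2$ then $n\le2t(k-2)+\tau\le n/2+n/10$, which is false. Hence $\rho=1$. All the vectors $a_x-a_{x'}$ have entries $\pm1$ on $D$, so they are equal up to sign. Finally, \eqref{eq:contra} gives
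$$
2p+2q\le2t(k-1)\le n-2=2p+q+\tau-2,
$$
and so $q\le\tau-2$.
\end{proof}

Let $g=a_u-a_v$, $D_1=N(u)\setminus N(v)$ and $D_2=N(v)\setminus N(u)$. With the labeling of Claim~\ref{claim:pairs}, every pair satisfies
\begin{equation}\label{eq:nbhd}
N(x)\cap D=D_1,\qquad N(x')\cap D=D_2.
\end{equation}

\begin{claim}\label{claim:small}
Each of $D_1$ and $D_2$ has at most one vertex.
\end{claim}

\begin{proof}
Let $P$ consist of the first vertex $x$ of every pair. We check that $G[P]$ is twin-free. Two twins in $G[P]$ would be nonadjacent and would agree on $P$. They would then agree on the partners of the vertices of $P$, and on $D$ by~\eqref{eq:nbhd}. So they would differ on at most $q<\tau$ vertices, contrary to the choice of $\tau$.

Now $|P|=(n-q-\tau)/2\ge2n/5>t(k-2)$, and hence $n^-(G[P])\ge k-1$. By Claim~\ref{claim:form}(ii), the span of the rows of $P$ contains a negative definite subspace $L$ of dimension $k-1$. The vector $g$ is nonzero, is orthogonal to $L$, and satisfies $\ip gg=0$. So $L+\spn\{g\}$ has dimension $k$.

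Suppose that $d\ne d'$ both lie in $D_1$ or both lie in $D_2$, and let $z=a_d-a_{d'}$. By~\eqref{eq:nbhd}, $z$ vanishes on every vertex that belongs to a pair, so $z$ is orthogonal to $L$ and to $g$. Also $\ip zz=-2A_{dd'}\le0$. Thus $L+\spn\{g,z\}$ is negative semidefinite, and Claim~\ref{claim:form}(i) forces $z\in L+\spn\{g\}$. Since $z$ and $g$ are orthogonal to the negative definite space $L$, we get $z=\lambda g$ for some real $\lambda$.

We have $g(d)=g(d')=\pm1$, while $z(d)=-A_{dd'}=-z(d')$. Hence $\lambda=0$. This makes $d$ and $d'$ twins in $G$, which is impossible.
\end{proof}

Claim~\ref{claim:small} gives $\tau\le2$, and Claim~\ref{claim:pairs} gives $0\le q\le\tau-2$. So $\tau=2$, $q=0$, and both $D_1$ and $D_2$ are nonempty. By~\eqref{eq:nbhd}, every vertex outside $D$ has a neighbor in $D$. Every vertex of $D$ is adjacent to $u$ or to $v$. Thus $G$ has no isolated vertex, although a graph attaining $t(k)$ must have one.

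This contradiction shows that $t(k)\le2t(k-1)+1$ for all large $k$. Together with Claim~\ref{claim:double}, it proves Theorem~\ref{thm:order}. \qed

\section{A bound on the chromatic number}\label{sec:chi}

\restate{Theorem~\ref{thm:chi}}{A graph with at most $k$ negative eigenvalues, where $k\ge2$, has chromatic number at most $2^{O(\sqrt{k}\log^2 k)}$.}

\begin{proof}
Twins can be given the same color, so we may assume that the graph is twin-free. It then has at most $2^{k+s}$ vertices by Corollary~\ref{cor:weak}. By (P1), we can always use a new color on at least a $2^{-s}$ fraction of the uncolored vertices. After $2^s(k+s)$ colors, the number of uncolored vertices is at most
$$
2^{k+s}\,(1-2^{-s})^{2^s(k+s)}\le(2/e)^{k+s}<1.
$$
So the chromatic number is at most $2^s(k+s)=2^{O(\sqrt k\log^2k)}$.
\end{proof}

\section{Further research}\label{sec:further}

The main remaining question is whether the constant $c$ equals $2$. Our $k_0$ is effective, but it is far too large for an exhaustive search. The deletion argument works for every $k\ge2$ once a close pair is given, so a proof of Mohammadian's conjecture could come from a version of Lemma~\ref{lemma:close} that covers small $k$.

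The true growth of the chromatic number is also unknown. A graph whose edges can be partitioned into $k$ complete bipartite graphs has at most $k$ negative eigenvalues~\cite{GP71}, and some of these graphs have chromatic number $2^{(\log k)^{2-o(1)}}$~\cite{BBGJK21}. So no polynomial bound holds. A quasi-polynomial bound would imply the log-rank conjecture of Lov\'asz and Saks~\cite{LS88}. A more modest goal is to remove the factor $\log^2k$ from the exponent in Theorem~\ref{thm:chi}, which would match the bound of~\cite{ST25} for the rank.

\end{document}
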